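\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\hG}{\widehat G}

\title{Blow-up lemmas in sparse random graphs\\ down to the 2-density threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Truji\'c proved a blow-up lemma for $C_t$-factors in subgraphs of $\Gnp$ when $p\ge Cn^{-(k-1)/k}$, where $k=\lceil t/2\rceil$. He suggested that $p\ge Cn^{-(t-2)/(t-1)}$ might suffice if every vertex lies in a positive proportion of the expected number of $t$-cycles. We prove this, and more generally a blow-up lemma for $H$-factors at the optimal density $p\ge Cn^{-1/m_2(H)}$, for every graph $H$ containing a cycle. At the cost of an arbitrarily small loss in the exponent, we also treat all spanning graphs of bounded degree. As an application we transfer the K\"uhn--Osthus tiling theorem to random graphs and determine the resilience of odd cycle factors.
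\end{abstract}

\section{Introduction}

The blow-up lemma of Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS} is what allows the regularity method to find spanning subgraphs. It says that dense regular pairs with linear minimum degree contain every spanning graph of bounded degree that complete pairs would contain. We study how sparse a random graph can be if such a statement is to hold, with high probability (w.h.p.), for all of its subgraphs.

A pair $(V_1,V_2)$ is \emph{$(\eps,p)$-regular} if $|d(U_1,U_2)-d(V_1,V_2)|\le\eps p$ whenever $U_i\subseteq V_i$ and $|U_i|\ge\eps|V_i|$, where $d$ denotes edge density. For a graph $H$ on $[h]$, the class $\cG(H,m,\eps,\alpha,p)$ consists of the graphs formed by disjoint $m$-sets $V_1,\dots,V_h$ and, for each $ij\in E(H)$, an $(\eps,p)$-regular pair $(V_i,V_j)$ of density at least $\alpha p$. A copy of $H$ is \emph{canonical} if each $i$ is mapped into $V_i$. A \emph{canonical $H$-factor} is a partition of the vertex set into such copies. Regularity begins to force canonical copies at $p\approx n^{-1/m_2(H)}$, where
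\[
m_2(H)=\max\Big\{\frac{e(J)-1}{v(J)-2}: J\subseteq H,\ v(J)\ge3\Big\}.
\]

The known sparse blow-up lemmas generally need much larger $p$. Balogh, Lee, and Samotij~\cite{BLS} dealt with triangle factors for $p\gg(\log n/n)^{1/2}$. Allen, B\"ottcher, H\`an, Kohayakawa, and Person~\cite{ABHKP} dealt with all graphs of maximum degree $\Delta$ for $p\gg(\log n/n)^{1/\Delta}$. Both assume that neighbourhoods inherit regularity. Truji\'c~\cite{T} went below $n^{-1/2}$, finding $C_t$-factors for $p\ge Cn^{-(k-1)/k}$, $k=\lceil t/2\rceil$, when the iterated neighbourhoods of each vertex expand and end in lower-regular pairs of density of order $p$. These conditions put each vertex in $\Omega(n^{t-1}p^t)$ canonical cycles. He raised the possibility that this consequence alone suffices, for all $p\ge Cn^{-1/m_2(C_t)}$. Our main result shows that it does, and that cycles play no special role.

\begin{theorem}\label{thm:factor}
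Let $H$ be a graph on $[h]$ containing a cycle, and let $\alpha,\beta>0$. There is $\eps>0$, and for each $\mu>0$ there is $C>0$, such that for $p\ge Cn^{-1/m_2(H)}$ the following holds w.h.p.\ in $\Gamma\sim\Gnp$. If $G\subseteq\Gamma$ belongs to $\cG(H,m,\eps,\alpha,p)$, $m\ge\mu n$, and every vertex of $G$ lies in at least $\beta m^{h-1}p^{e(H)}$ canonical copies of $H$, then $G$ has a canonical $H$-factor.
\end{theorem}

For $C_t$ the density is $n^{-(t-2)/(t-1)}$, polynomially below that of~\cite{T} for every $t\ge4$. For $K_r$ it is $n^{-2/(r+1)}$, against $(\log n/n)^{1/(r-1)}$ in~\cite{ABHKP}. Only the value of $C$ can be improved.

\begin{proposition}\label{prop:sharp}
Let $H$ be as above, $\alpha=1/2$, $\beta=3^{-h}$, and $m=\lfloor n/h\rfloor$. For every $\eps>0$ and every sufficiently small $c>0$, if $p=cn^{-1/m_2(H)}$ then w.h.p.\ some $G\subseteq\Gnp$ satisfies the assumptions on $G$ in Theorem~\ref{thm:factor} and has no canonical $H$-factor.
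\end{proposition}

Our second result goes beyond factors. Let $R$ be a graph on $[r]$. An \emph{$(R,m)$-partition} of a graph $F$ is a partition of $V(F)$ into $m$-sets $A_1,\dots,A_r$ such that every edge joins $A_i$ and $A_j$ for some $ij\in E(R)$. Given host classes $V_1,\dots,V_r$, write $V^a=V_i$ for $a\in A_i$. An embedding of a subgraph of $F$ is \emph{canonical} if it maps each $a$ into $V^a$. Let $N_G(J,a,v)$ count the canonical embeddings of $J\subseteq F$ into $G$ that send $a$ to $v$.

\begin{theorem}\label{thm:general}
For all $\Delta\ge2$, $\lambda\ge1$, and $\zeta>0$ there is $K$, and for all $r\in\mathbb N$ and $\alpha,\beta>0$ there is $\eps>0$, such that for each $\mu>0$ and $p\ge n^{-1/\lambda+\zeta}$ the following holds w.h.p.\ in $\Gamma\sim\Gnp$. Let $R$ be a graph on $[r]$ and let $G\subseteq\Gamma$ belong to $\cG(R,m,\eps,\alpha,p)$, with $m\ge\mu n$. Let $F$ be a graph with an $(R,m)$-partition, $\Delta(F)\le\Delta$, and $m_2(F)\le\lambda$. Suppose that
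\begin{equation}\label{eq:local}
N_G(J,a,v)\ge\beta\max\big\{m^{v(J)-1}p^{e(J)},\,N_\Gamma(J,a,v)\big\}
\end{equation}
for all connected induced $J\subseteq F$ with $v(J)\le K$, all $a\in V(J)$, and all $v\in V^a$. Then $F$ has a canonical embedding into $G$.
\end{theorem}

As $m_2(F)\le(\Delta+2)/2$, this covers all graphs of maximum degree $\Delta$ for $p\ge n^{-2/(\Delta+2)+\zeta}$. The construction for Proposition~\ref{prop:sharp}, with $H=K_{\Delta+1}$, shows that the exponent $2/(\Delta+2)$ is best possible. We do not know whether $n^\zeta$ can be replaced by a constant. Note also that \eqref{eq:local} differs from the local assumption in~\cite{ABHKP}, and that we do not provide image restrictions.

The closest earlier result is due to Campos, Morris, Morris, and Riordan~\cite{CMMR}, who showed that at the same density $\Gamma$ itself contains all such $F$. Our proof of Theorem~\ref{thm:general} builds on theirs and, like theirs, uses a theorem of Campos and Cheng~\cite{CC}. That work was also used in~\cite{SR} to transfer extremal results for graphs on $cn$ vertices. Theorem~\ref{thm:factor} does not depend on these papers.

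We apply Theorem~\ref{thm:factor} to resilience. K\"uhn and Osthus~\cite{KO} proved that the minimum degree forcing an $H$-factor in a graph of order $n$, with $h\mid n$, is $(1-1/\chi^*(H))n+O(1)$. Depending on a divisibility condition, $\chi^*(H)$ is either $\chi(H)$ or the critical chromatic number $\chi_{\rm cr}(H)$. Minimum degree alone cannot suffice in sparse random graphs, where all triangles at a vertex are cheap to destroy. Accordingly, the tilings found in~\cite{CGSS,NS} for $p\ge Cn^{-1/m_2(H)}$ leave vertices uncovered. Allen, B\"ottcher, Ehrenm\"uller, Schnitzer, and Taraz~\cite{ABEST} obtained spanning subgraphs for $p\gg(\log n/n)^{1/\Delta}$ by assuming that each vertex lies in many cliques. For factors we reach the 2-density threshold.

\begin{theorem}\label{thm:KO}
Let $H$ be a graph on $[h]$ containing a cycle and let $\beta,\gamma>0$. There is $C>0$ such that for $p\ge Cn^{-1/m_2(H)}$ and $h\mid n$ the following holds w.h.p. If a spanning subgraph $G\subseteq\Gnp$ has $\delta(G)\ge(1-1/\chi^*(H)+\gamma)np$, and each vertex lies in at least $\beta n^{h-1}p^{e(H)}$ copies of $H$ in $G$, then $G$ has an $H$-factor.
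\end{theorem}

A graph is \emph{$x$-resilient} for a property if it keeps the property whenever at most an $x$-fraction of the edges at each vertex are deleted.

\begin{corollary}\label{cor:cycles}
Let $k\ge2$, $t\in\{2k,2k+1\}$, and $\gamma>0$. There is $C>0$ such that for $p\ge Cn^{-(k-1)/k}$ and $t\mid n$, w.h.p.\ $\Gnp$ is $(k/t-\gamma)$-resilient for containing a $C_t$-factor.
\end{corollary}

The even case is proved in~\cite{T}. For odd $t$ that paper obtains $1/3$ and predicts the value $k/(2k+1)$. This value is optimal, since a graph with an independent set of size $kn/t+1$ has no $C_t$-factor. The density is optimal too, see~\cite{NS,T}.

\paragraph{Notation.} Put $\Phi_p(J)=n^{v(J)}p^{e(J)}$. For a vertex set $A$ in a given graph, $\Phi_p(A)$ refers to the subgraph induced by $A$. We identify a tuple of distinct vertices with its set of entries when convenient. Logarithms are natural, $n$ is large, and inessential rounding is omitted.

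\section{How the two blow-up lemmas are proved}

We use regularity through the counting form of the K{\L}R conjecture.

\begin{theorem}[{\cite[Theorem~1.6 and Proposition~4.2]{CGSS}}]\label{thm:KLR}
For every $H$ and $\alpha>0$ there are $\eps,\xi>0$, and for each $\mu>0$ there is $C$, such that for $p\ge Cn^{-1/m_2(H)}$ w.h.p.\ every $G\subseteq\Gnp$ in $\cG(H,m,\eps,\alpha,p)$ with $m\ge\mu n$ has at least $\xi m^hp^{e(H)}$ canonical copies of $H$.
\end{theorem}

Subsets of relative size $\rho\ge\eps$ in an $(\eps,p)$-regular pair form a $(2\eps/\rho,p)$-regular pair of almost the same density. Apply Theorem~\ref{thm:KLR} with $\alpha/2$ to subsets of size $\rho m$ and average. This gives $\xi=\xi(H,\alpha)>0$ such that, for any $\rho>0$, once $\eps$ is small and $C$ is large,
\begin{equation}\label{eq:box}
\text{any $U_i\subseteq V_i$ with $|U_i|\ge\rho m$ span at least $\xi p^{e(H)}\textstyle\prod_i|U_i|$ canonical copies.}
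\end{equation}

Thus a greedy tiling misses at most $\rho m$ vertices per class. In~\cite{T} these are covered with absorbers of bounded size, and the need to embed the absorbers dictates the density. We embed no absorbers in $G$. As in the work of Johansson, Kahn, and Vu~\cite{JKV}, we instead count partial tilings that avoid a few given vertices. If the count is large, entropy shows that it stays large when a few typical copies of $H$ are prescribed. The count depends only on the union of these copies. We may therefore pass to a dense model of the hypergraph of copies, rearrange that union together with $h$ uncovered vertices, and return to $G$. The dense model is accurate enough because we count tilings in a sparse sample of the copies, which has a short description. A few vertices disagree with the model, and alternating trees take care of them.

For Theorem~\ref{thm:general}, suppose that $G$ does not contain $F$. Containers then give a small family of subgraphs which every copy of $F$ in a dense model of $G$ must use. Following~\cite{CMMR}, we hide the vertices at which this family is concentrated inside pre-embedded pieces of $F$. We then embed the rest in the dense model while avoiding the family, a contradiction.

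\section{Random graphs and dense models}

Janson's inequality~\cite[Theorem~2.14]{JLR} concerns the number $Y$ of members of a set family contained in a binomial random set. It states that $\Pr[Y\le\E Y-u]\le e^{-u^2/(2\bar\Delta)}$, where $\bar\Delta\ge\operatorname{Var}Y$ is the expected number of ordered intersecting pairs of such members, including equal pairs.

Let $H$ be a graph on $[h]$, let $\cK=\cK(H)\subseteq[n]^h$ be the set of its embeddings into $\Gamma\sim\Gnp$, and put $D_H=\Phi_p(H)/n$.

\begin{lemma}\label{lem:ext}
W.h.p., for every $A\subseteq[h]$, the number of members of $\cK$ extending any given map $A\to[n]$ is at most
\[
2\frac{\Phi_p(H)}{\Phi_p(A)}+(\log n)^{O(1)}\max_{A'\supsetneq A}\frac{\Phi_p(H)}{\Phi_p(A')}.
\]
\end{lemma}
\begin{proof}
Ignore the edges inside $A$. The number $Y$ of extensions is then a polynomial in the edge indicators with mean at most $\Phi_p(H)/\Phi_p(A)$. The largest mean $E'$ of its partial derivatives of positive order is at most a constant times the displayed maximum. The Kim--Vu inequality~\cite{KV} gives $|Y-\E Y|\le(\log n)^{O(1)}\sqrt{E'\max\{E',\E Y\}}$ with probability $1-o(n^{-h})$. The AM--GM inequality and a union bound finish the proof.
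\end{proof}

For a constant $0<\theta\le1/20$, call $p$ \emph{$\theta$-sufficient} for $H$ if $\Phi_p(J)\ge n^{1+20\theta}$ for every $J\subseteq H$ with an edge. In that case, by Lemma~\ref{lem:ext}, w.h.p.
\begin{equation}\label{eq:codeg}
\text{any two vertices lie together in at most $n^{-19\theta}D_H$ members of $\cK$.}
\end{equation}
Suppose that $\cE\subseteq\cK$ consists of $\Omega(D_H)$ embeddings containing a vertex $y$, and that $W$ contains each vertex independently with constant probability $\sigma$. By \eqref{eq:codeg} and Janson's inequality,
\begin{equation}\label{eq:subset}
\Pr\big[\text{fewer than $\sigma^h|\cE|/2$ members of $\cE$ lie in $W\cup\{y\}$}\big]\le e^{-\Omega(n^\theta)}.
\end{equation}

\subsection{Dense models}

The next proof is the minimax argument of~\cite{Gow,RTTV}, brought to random sets by Conlon and Gowers~\cite{CG}. Nenadov~\cite{Nen} similarly obtains upper bounds from Janson's inequality for complements.

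\begin{lemma}\label{lem:model}
Let $e(H)\ge1$ and let $\Phi^*$ be the minimum of $\Phi_p(J)$ over $J\subseteq H$ with an edge. Let $\eta=n^{-c}$ for a constant $c>0$, with $\eta^5\Phi^*\ge1$. Fix a family $\cT$ of at most $\exp(\eta^5\Phi^*)$ functions $[n]^h\to[-1,1]$. Then w.h.p.\ for every $E\subseteq\cK$ there is $f\colon[n]^h\to[0,1]$ such that
\[
\Big|\sum_x\big(p^{-e(H)}1_E(x)-f(x)\big)\phi(x)\Big|\le\eta n^h\qquad\text{for all }\phi\in\cT.
\]
\end{lemma}
\begin{proof}
Put $\pi=p^{e(H)}$ and $L=\lceil\eta^{-5/2}\rceil$. Let $\mathcal C$ be the convex hull of $\cT\cup-\cT$. By sampling and Hoeffding's inequality, every $\phi\in\mathcal C$ is pointwise within $\eta/4$ of an average $\psi$ of $L$ members of $\cT\cup-\cT$. These averages have at most $(n^h+1)(2|\cT|)^L=\exp(o(\eta^2\Phi^*))$ level sets $T=\{\psi>u\}$ in total.

For the count of embeddings in any fixed subset of $[n]^h$ we have $\bar\Delta=O(\pi^2n^{2h}/\Phi^*)$. By Chebyshev's inequality, w.h.p.\ $|\cK|$ exceeds its mean by at most $\eta\pi n^h/8$. By Janson's inequality, w.h.p.\ no $|\cK\setminus T|$ is below its mean by more than this amount. Hence $|\cK\cap T|/\pi\le|T|+\eta n^h/4$ for every level set. Integrating over $u\in[0,1]$ gives, for $\phi\in\mathcal C$,
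\[
\pi^{-1}\sum_{x\in E}\phi(x)\le\pi^{-1}\sum_{x\in\cK}\psi_+(x)+\frac{\eta n^h}{2}\le\sum_x\phi_+(x)+\eta n^h .
\]
Since $\sum\phi_+=\max_f\sum f\phi$, we have $\max_{\phi\in\mathcal C}\min_f\sum(\pi^{-1}1_E-f)\phi\le\eta n^h$. Now apply the minimax theorem.
\end{proof}

\subsection{Covering small sets}

A vertex $v$ is \emph{$\delta$-heavy} for a set $U$ if at least $\delta D_H$ members of $\cK$ contain both $v$ and a vertex of $U\setminus\{v\}$.

\begin{lemma}\label{lem:heavy}
Let $p$ be $\theta$-sufficient for $H$ and fix $\delta>0$. W.h.p., for each $U$ with $|U|\le\delta n/(6h^3)$, at most $n^{-\theta}|U|$ vertices are $\delta$-heavy for $U$.
\end{lemma}
\begin{proof}
We count edge-disjoint copies, as in the deletion method of~\cite{RR}. Fix $U$ and a set $W$ of size $a=\lfloor n^{-\theta}|U|\rfloor+1$, and put $k=\lceil an^{2\theta}\rceil$. Consider embeddings with one entry in $W$ and another in $U$. The expected number of sequences of $k$ such embeddings, no two sharing two vertices, is at most $(h^2aD_H|U|/n)^k$.

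If all of $W$ is heavy, there are at least $a\delta D_H/h$ such embeddings. Under \eqref{eq:codeg}, a greedy choice then gives at least $(a\delta D_H/(2h))^k$ sequences. By Markov's inequality this has probability at most $3^{-k}$. For each $a$ there are at most $n^{3an^\theta}$ pairs $(U,W)$, so a union bound applies.
\end{proof}

We use Haxell's theorem~\cite{Hax} in the following form. Let $(\cE_y)_{y\in Y}$ be families of sets of size less than $h$. Suppose that for every nonempty $Y'\subseteq Y$ and every set $U$ with $|U|\le2h|Y'|$, some member of $\bigcup_{y\in Y'}\cE_y$ avoids $U$. Then one can choose pairwise disjoint sets, one from each family. The layering in the next proof is adapted from~\cite[Section~3]{T}.

\begin{lemma}\label{lem:cover}
Let $\mathcal H$ be a finite family of graphs and $\beta,\theta>0$. There is $\rho>0$ such that, if $p$ is $\theta$-sufficient for all $H\in\mathcal H$, the following holds w.h.p. Let $|Y|\le\rho n$. For each $y\in Y$ let $H_y\in\mathcal H$, and let $\cE_y\subseteq\cK(H_y)$ consist of at least $\beta D_{H_y}$ embeddings containing $y$. Then some pairwise disjoint members of $\bigcup_y\cE_y$ cover $Y$.
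\end{lemma}
\begin{proof}
Let $h$ be the largest order in $\mathcal H$, $L=\lceil2/\theta\rceil$, $\delta=\beta L^{-h}/6$, and $\rho=\delta/(12h^4)$. By \eqref{eq:subset} we can partition $[n]$ into $W_1,\dots,W_L$ so that, for all $y$ and $i$, at least $3\delta D_{H_y}$ members of $\cE_y$ lie in $W_i\cup\{y\}$. Put $Y_1=Y$, and let $Y_{i+1}$ consist of the $y\in Y_i$ that are $\delta$-heavy for $Y_i$ with respect to $H_y$. Lemma~\ref{lem:heavy} gives $Y_{L+1}=\varnothing$.

For $i=L,\dots,1$ in turn, cover each still uncovered $y\in Y_i\setminus Y_{i+1}$ by a member of $\cE_y$ whose other vertices lie in $W_i\setminus Y_i$. There are at least $2\delta D_{H_y}$ such members, and all of them avoid the earlier rounds. If $|U|\le2h|Y'|$, then some $y\in Y'$ is not $\delta$-heavy for $U$, by Lemma~\ref{lem:heavy}. So Haxell's theorem makes the choices within a round disjoint.
\end{proof}

\section{Proof of the blow-up lemma for factors}

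We prove a stronger statement, in which regularity does not appear.

\begin{theorem}\label{thm:matching}
Let $H$ be a graph on $[h]$ with an edge and let $0<\beta\le1/2$. There is $\rho>0$ such that for all $\theta,\mu>0$ and $\theta$-sufficient $p$ the following holds w.h.p. Let $V_1,\dots,V_h$ be disjoint sets of size $m\ge\mu n$, and let $E\subseteq\cK(H)\cap(V_1\times\dots\times V_h)$ satisfy:
\begin{enumerate}
\item[(i)] each vertex of $V=\bigcup_iV_i$ lies in at least $\beta m^{h-1}p^{e(H)}$ members of $E$;
\item[(ii)] $|E\cap\prod_iU_i|\ge\beta p^{e(H)}\prod_i|U_i|$ whenever $U_i\subseteq V_i$ and $|U_i|\ge\rho m$ for all $i$.
\end{enumerate}
Then $E$ contains a perfect matching of $V$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
For $C\ge1$ we have $\Phi_p(J)\ge n^2p$ for every $J\subseteq H$ with an edge. So $p$ is $\theta$-sufficient with $\theta=(1-1/m_2(H))/20$, which is positive as $H$ contains a cycle. Apply Theorem~\ref{thm:matching}, with $\min\{\beta,\xi,1/2\}$ as $\beta$, to the canonical copies in $G$. Condition (ii) is \eqref{eq:box}.
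\end{proof}

For the rest of the section put $\kappa=\beta^{2h}/(56h)$ and $\sigma=\kappa\beta/(16h)$. Choose $\rho\le\sigma/(4h)$ with $h\rho\log(4e/\rho)\le\kappa\sigma/5$. Let $X=V_1\times\dots\times V_h$. For $S\subseteq X$, let $S_v$ be the set of members containing $v$. We write $\E_X$ and $\E_{X_v}$ for uniform averages, and call the members of $E$ edges.

\subsection{A sparse sample}

For $S\subseteq X$ and $Z\subseteq V$, let $N_S(Z;s,t)$ count the sequences in $S^s$ that extend to a sequence of $s+t$ pairwise disjoint members of $S$, all avoiding $Z$. The \emph{test sets} of $S$ are $X$ itself and the sets
\[
\{x\in X: x\cap Z=\varnothing,\ N_S(Z\cup x;s,t)\ge2^\ell\},
\]
where $|Z|\le\log n$ and $s,t,\ell\in\{0,\dots,n^2\}$. There are $\exp(O(\log^2n))$ choices of these parameters.

\begin{lemma}\label{lem:sample}
W.h.p., for every $E$ as in Theorem~\ref{thm:matching} there are $S\subseteq E$, a positive multiple $g$ of $1_S$, a function $f\colon X\to[0,1]$, and a set $B\subseteq V$ with $|B|\le n^{1-\theta}$, such that the following hold with uniform error terms.
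\begin{enumerate}
\item[(S1)] For each test set $T$ of $S$ we have $\E_X(g-f)1_T=o(1)$, and $\E_{X_v}(g-f)1_T=o(1)$ for all $v\notin B$.
\item[(S2)] $\E_{X_v}f\ge\beta-o(1)$ for $v\notin B$. Moreover $\E_X[f(x)\prod_ia_i(x_i)]\ge\beta\,\E_X[\prod_ia_i(x_i)]-\rho$ for all functions $a_i\colon V_i\to[0,1]$.
\item[(S3)] $S$ meets every box $\prod_iU_i\subseteq X$ with all $|U_i|\ge\rho m$. Every $U\subseteq V$ meets at most $(|U|/(\beta m)+o(1))|S|$ edges of $S$.
\item[(S4)] If $|U|\le hn^{1-\theta}$, then for all but at most $n^{-\theta/3}|U|$ vertices $v$, more than half of the edges in $S_v$ avoid $U\setminus\{v\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Before exposing $\Gamma$ we define a family $\cT$. It contains the indicators of all boxes in $[n]^h$. Further, take any $V_1,\dots,V_h$, any $S\subseteq X$ with $|S|\le n^{1+\theta}$, and any $i\in[h]$. Choose a sign and a test set $T^v$ of $S$ for each $v\in V_i$, and include the function equal to $\pm1_{T^v}$ on each $X_v$, $v\in V_i$, and to zero outside $X$. Then $|\cT|\le\exp(n^{1+2\theta})$. Assume the conclusions of Lemma~\ref{lem:model} with $\eta=n^{-2\theta}$ and of Lemma~\ref{lem:heavy} with $\delta=\beta\mu^{h-1}/4$.

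Given $E$, let $f$ be its dense model and put $g_0=p^{-e(H)}1_E$. Form $S$ by keeping each edge independently with probability $q=n^\theta/D_H$, and let $g=p^{-e(H)}1_S/q$. Note that $q|E_v|=\Omega(n^\theta)$ by (i).

The key point is that, for fixed parameters of a test set $T$, the set $T\cap X_v$ is determined by the edges of $S$ \emph{not} containing $v$. It is therefore independent of $S_v$. By Chernoff's inequality, w.h.p.
\begin{equation}\label{eq:sample}
\big||S_v\cap T|-q|E_v\cap T|\big|\le q|E_v|/\log n\qquad\text{for all $v$ and all test sets $T$.}
\end{equation}
The box $X$ gives $\E_Xg_0\le1+o(1)$, so $|S|\le n^{1+\theta}$ and the functions built from $S$ belong to $\cT$. Choosing the worst sign and test set at each vertex, we get
\[
\sum_{v\in V}\max_T\big|\E_{X_v}(g_0-f)1_T\big|=O(n^{1-2\theta}).
\]
Let $B$ be the set of $v$ whose term exceeds $1/\log n$. For $v\notin B$ we have $\E_{X_v}g_0=\E_{X_v}f+o(1)\le1+o(1)$. With \eqref{eq:sample} and (i), this gives the assertions about $X_v$ in (S1) and (S2). Summing \eqref{eq:sample} over $V_1$ and using $1_T\in\cT$ gives the rest of (S1).

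The second part of (S2) is affine in each $a_i$, so it suffices to check it for indicators. It follows from (ii) if all sides of the box are at least $\rho m$, and is trivial otherwise. Each box in (S3) contains $\Omega(n^{1+\theta})$ edges of $S$ in expectation, and there are at most $2^n$ boxes. Also $\sum_{v\in U}|E_v|\le p^{e(H)}(|U|m^{h-1}+o(n^h))$, as $f\le1$ and boxes belong to $\cT$. Together with \eqref{eq:sample} and (i), this proves (S3).

For (S4), fix $U\ne\varnothing$. If $v$ is not $\delta$-heavy for $U$, then less than a quarter of $E_v$ meets $U\setminus\{v\}$. So $v$ violates the condition with probability $e^{-\Omega(n^\theta)}$, and these events are independent within each $V_i$. The probability that more than $n^{-\theta/2}|U|$ of them occur in some class is at most $n^{-2|U|}$. A union bound over $U$ and Lemma~\ref{lem:heavy} give (S4).
\end{proof}

Fix these objects. Write $N=N_S$ and $w(Z;s,t)=N(Z;s,t)/|S|^s$.

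\subsection{Absorbing by counting}

The grid in the next proof is of the kind used to absorb in dense quasirandom hypergraphs, see~\cite{LM}. We only need it to exist in the model $f$.

\begin{lemma}\label{lem:absorb}
Let $Q\subseteq V$ have bounded size, let $y\in X$ be disjoint from $Q\cup B$, and let $s\ge2h$. If $w:=w(Q\cup y;s,t)\ge e^{-\kappa s}$, then $w(Q;s-h+1,t+h)\ge w/4$.
\end{lemma}
\begin{proof}
Put $k=h-1$. Choose an integer $\ell$ with $w|S|^{s-k}/4<2^\ell\le w|S|^{s-k}/2$; then $0\le\ell\le n^2$. For $z^1,\dots,z^h\in X$, let $I(z^1,\dots,z^h)$ be the indicator that the $z^j$ are pairwise disjoint, avoid $Q$, and satisfy
\[
N(Q\cup z^1\cup\dots\cup z^h;s-k,t)\ge2^\ell .
\]
Then $I$ depends only on the multiset of the $h^2$ entries. As a function of any one argument, it is zero or the indicator of a test set.

Take a uniformly random sequence counted by $N(Q\cup y;s,t)$. Let $u$ be the density of its first $k$ terms with respect to the uniform measure on $S^k$. The sequence is exchangeable, so subadditivity of entropy over $\lfloor s/k\rfloor$ disjoint blocks yields
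\[
\E_{S^k}[u\log u-u+1]=\E_{S^k}[u\log u]\le\frac{\log(1/w)}{\lfloor s/k\rfloor}\le2k\kappa .
\]
The first integrand is nonnegative, and it exceeds $1/7$ when $u\le1/2$. If $I(y,x^1,\dots,x^k)=0$ then $u(x^1,\dots,x^k)\le1/2$. So this happens on at most a $14k\kappa$ fraction of $S^k$. By (S1) we have $\E_Xg\le1+o(1)$, and we may replace $g$ by $f$ in one variable at a time. This gives
\begin{equation}\label{eq:rows}
\E_{x^1,\dots,x^k\in X}\Big[\big(1-I(y,x^1,\dots,x^k)\big)\prod_af(x^a)\Big]\le14k\kappa+o(1).
\end{equation}

Regard $x^0=y,x^1,\dots,x^k$ as rows. Define columns $c^1,\dots,c^h\in X$ by $c^j_i=x_i^{(i-j)\bmod h}$. Each row shares exactly one position with each column. When $x^1,\dots,x^k$ are independent and uniform, the columns are independent and $c^j$ is uniform on $X_{y_j}$. With all other rows fixed, $\prod_jf(c^j)$ is a product of $[0,1]$-valued functions of the single entries of $x^a$. Applying (S2) to each of the $k$ rows in turn, and then to the vertices $y_j$, gives
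\[
\E\Big[\prod_{a=1}^kf(x^a)\prod_jf(c^j)\Big]\ge\beta^{k+h}-k\rho-o(1).
\]
Since $I(c^1,\dots,c^h)=I(y,x^1,\dots,x^k)$ and $f\le1$, subtracting \eqref{eq:rows} shows that
\[
\E\Big[I(c^1,\dots,c^h)\prod_jf(c^j)\Big]\ge\beta^{2h}/2 .
\]
As no $y_j$ lies in $B$, (S1) lets us replace $f$ by $g$ in one column at a time, at total cost $o(1)$. Hence there are $c^1,\dots,c^h\in S$ with $I(c^1,\dots,c^h)=1$. Appending these $h$ edges to the extensions shows that $N(Q;s-k,t+h)\ge2^\ell$.
\end{proof}

\subsection{Avoiding the exceptional vertices}

\begin{lemma}\label{lem:tree}
There is $K_0=K_0(h,\theta)$ such that, for every matching $M\subseteq S$ with $|M|<m$, there are a matching $M'\subseteq S$ and a union $Z$ of $r\le K_0$ disjoint members of $X$ satisfying
\[
Z\cap(B\cup V(M'))=\varnothing,\qquad|M\setminus M'|\le K_0,\qquad|M'|+r\ge|M|+1.
\]
\end{lemma}
\begin{proof}
Extend $M$ to a partition of $V$ into members of $X$, called blocks. Let $\overline U$ denote the union of the blocks meeting $U$. Put $B_0=B$, and let $B_{i+1}$ be the set of exceptions in (S4) for $U=\overline{B_i}$. Then $|B_{i+1}|\le hn^{-\theta/3}|B_i|$, so $B_L=\varnothing$ for $L=\lceil3/\theta\rceil$. Put $K_0=h^{2L}$.

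For $i=L,\dots,0$ we construct a union $W_i$ of at most $h^{2(L-i)}$ blocks, and a matching $M_i\subseteq S$ inside $W_i$, such that $Z_i=W_i\setminus V(M_i)$ avoids $B_i$. Start with $M_L=\varnothing$ and a block $W_L\notin M$.

Given $W_i$ and $M_i$, choose successively for each $v\in Z_i$ an edge $e_v\in S_v$ whose other vertices avoid $\overline{B_{i-1}}$, $W_i$, and the edges already chosen. This is possible: more than half of $S_v$ meets the first requirement as $v\notin B_i$, and more than half meets the others by (S4) for a bounded set. Add these edges to $M_i$, and the blocks they meet to $W_i$, to obtain $M_{i-1}$ and $W_{i-1}$. Each new block has a vertex outside $\overline{B_{i-1}}$ and is thus disjoint from $B_{i-1}$. The set $Z_{i-1}$ lies in the new blocks, as required.

Finally let $Z=Z_0$, and let $M'$ consist of $M_0$ and the edges of $M$ outside $W_0$. The last inequality holds because $W_0$ contains a block not in $M$.
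\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Start with $s=s_0=\sigma m$ and $t=(1-\sigma-\rho)m$. By (S3), $s_0$ independent uniform edges of $S$ are disjoint with probability at least $(1-2h\sigma/\beta)^{s_0}\ge e^{-\kappa s_0/4}$. Also by (S3), every such matching extends greedily to size $(1-\rho)m$. So $w(\varnothing;s,t)\ge e^{-\kappa s_0/4}$. We now reduce the deficit $j=m-s-t$ one step at a time, writing $w$ for the current value of $w(\varnothing;s,t)$.

Suppose first that $j\ge2n^{1-\theta}$. Each counted sequence has an extension missing at least $j/2$ vertices of every $V_i\setminus B$. By averaging, some $y\in X$ disjoint from $B$ has $w(y;s,t)\ge(j/2m)^hw$. Lemma~\ref{lem:absorb} gives $w(\varnothing;s-h+1,t+h)\ge(j/4m)^hw$, and the deficit is now $j-1$.

Suppose next that $1\le j<2n^{1-\theta}$. For each counted sequence fix an extension $M$ and apply Lemma~\ref{lem:tree}. Delete exactly $K_0$ terms of the sequence, including all those not in $M'$. The result is counted by $N(Z;s-K_0,t+K_0+1-r)$. Each shortened sequence arises at most $(n|S|)^{K_0}$ times, and there are at most $n^{hK_0}$ sets $Z$. So for some $Z$,
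\[
w(Z;s-K_0,t+K_0+1-r)\ge n^{-(h+1)K_0}w .
\]
Apply Lemma~\ref{lem:absorb} $r$ times, removing one tuple from $Z$ each time. The deficit is then $j-1$, while $s$ has dropped by at most $hK_0$ and $w$ by a factor $n^{O(1)}$.

It remains to check the hypothesis of Lemma~\ref{lem:absorb}. Up to any of its applications, $s$ has dropped by at most $h\rho m+o(n)\le s_0/2$, and the value to which it is applied is at least
\[
e^{-\kappa s_0/4}\,n^{-O(n^{1-\theta})}\prod_{j\le\rho m}\Big(\frac j{4m}\Big)^h\ge e^{-\kappa s_0/4-o(n)-h\rho m\log(4e/\rho)}\ge e^{-\kappa s_0/2}\ge e^{-\kappa s}.
\]
So we reach $s+t=m$ with $w>0$, and $S$ contains a perfect matching.
\end{proof}

\section{Proof of the blow-up lemma for bounded degree graphs}

We now prove Theorem~\ref{thm:general}. We may assume that $\alpha,\beta,\zeta\le1$, and that $F$ has an edge between $A_i$ and $A_j$ for every $ij\in E(R)$. Put
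\[
\tau=\zeta/100,\quad\omega=n^\tau,\quad q_0=n^{-1/\lambda},\quad p_1=\omega q_0,\quad q=\omega^3q_0,
\]
so that $\omega^{100}q_0\le p\le1$. Let $k=\lceil4/\tau\rceil$, $K=\lceil\Delta^{k+1}/\tau\rceil+1$, and $K'=\lceil K/\tau\rceil$. Since $m_2(F)\le\lambda$,
\begin{equation}\label{eq:m2}
\Phi_{q_0}(J)\ge n^2q_0\ge n\qquad\text{for every $J\subseteq F$ with an edge.}
\end{equation}
The use of gadgets, of covers of fragments, and of boundaries avoiding costly vertices and pairs comes from~\cite{CMMR}. The additional work is to make this succeed in a dense model of $G$ in place of the complete graph.

\subsection{Gadgets}

For $a\in V(F)$, consider the vertex sets containing the ball of radius $k$ about $a$, and fix one minimising $\Phi_{p_1}$. The graph $J$ it induces is the \emph{gadget} with root $a$. By \eqref{eq:m2}, a nonempty graph in $F$ with $e$ edges has $\Phi_{p_1}\ge n\omega^e$. Hence $J$ is connected and $e(J)\le\Delta^{k+1}/\tau$, so $v(J)\le K$. In particular there are boundedly many types of gadget.

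The \emph{boundary} of $J$ consists of its vertices with a neighbour outside $J$. They have distance at least $k$ from $a$. For $p'\ge p_1$, $A\subseteq V(J)$, and distinct boundary vertices $b,b'$,
\begin{equation}\label{eq:gadget}
\Phi_{p'}(A)\ge\begin{cases}\omega n&\text{if }A\supsetneq\{a\},\\ \omega n^2&\text{if }A\supsetneq\{a,b\},\\ n^3q_0&\text{if }A\supseteq\{a,b,b'\}.\end{cases}
\end{equation}
Indeed, if $a$ is connected to a boundary vertex within $A$, then $\Phi_{p'}(A)\ge\omega^k\ge n^4$. Otherwise multiply the bounds for the components. By Lemma~\ref{lem:ext}, w.h.p.\ the numbers of embeddings of $J$ into $G_{n,p'}$ with prescribed images of $a$, of $a,b$, and of $a,b,b'$ are respectively at most
\begin{equation}\label{eq:upper}
3\Phi_{p'}(J)/n,\qquad3\Phi_{p'}(J)/n^2,\qquad\omega\Phi_{p'}(J)/(n^3q_0).
\end{equation}
The following equidistribution property is proved in the appendix.

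\begin{lemma}\label{lem:equi}
W.h.p.\ the following holds for every gadget $J$ with root $a$ and boundary vertex $b$, every $v$, and all sets $U_c\subseteq[n]$, $c\in V(J)\setminus\{a\}$. Let $N$ and $N^-$ count the embeddings into $\Gamma$ of $J$ and of $J-b$ that send $a$ to $v$ and every other $c$ into $U_c$. Then $N=|U_b|p^{\deg_Jb}N^-+o(\Phi_p(J)/n)$.
\end{lemma}

\subsection{Containers}

A \emph{cover} of a hypergraph $\mathcal F$ is a family $\cU$ of nonempty sets such that every edge of $\mathcal F$ contains a member of $\cU$. Its \emph{$x$-weight} is $\sum_{U\in\cU}x^{|U|}$.

\begin{theorem}[Campos and Samotij {\cite[Theorem~B]{CS}}]\label{thm:CS}
Let $\mathcal F$ be a hypergraph on $N$ vertices and $0<y\le\delta<1$. There is a family of containers, indexed by vertex sets of size at most $yN/\delta$, such that every independent set lies in a container, and a $y$-random subset of any container is independent with probability at least $(1-y)^{\delta N}$.
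\end{theorem}

\begin{theorem}[Campos and Cheng \cite{CC}; see {\cite[Theorem~2.1]{CMMR}}]\label{thm:CC}
Let $0<x<\delta<1/2$ and $y\ge2^{12}\delta^{-1}\log(1/\delta)(\log N)^2x$. If every cover of an $N$-vertex hypergraph has $x$-weight at least $4\delta xN$, then a $y$-random vertex set is independent with probability at most $e^{-\delta yN}$.
\end{theorem}

We view sets of pairs as graphs without isolated vertices.

\begin{lemma}\label{lem:transfer}
W.h.p., for every $G$ and $F$ as in Theorem~\ref{thm:general} such that $F$ has no canonical embedding into $G$, there is a graph $\hG$ on $[n]$ with these properties.
\begin{enumerate}
\item[(a)] $e_{\hG}(U,W)=e_G(U,W)/p\pm2n^2/\omega^{11}$ for all disjoint $U,W$.
\item[(b)] For every $G_1\subseteq G$ with at most $p_1n^2$ edges there is a family $\cU$ of nonempty graphs, of $4q$-weight at most $qn^2/\omega^{10}$, such that $\psi(F)\setminus G_1$ contains a member of $\cU$ for each canonical embedding $\psi$ of $F$ into $G_1\cup\hG$.
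\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=\binom n2$, $\delta=\omega^{-11}$, and $y=\omega^{12}q$. Take any partitioned $F$, any host classes, and any graph $G_1$ with at most $p_1n^2$ edges. Let $\mathcal F$ be the hypergraph on $E(K_n)$ whose edges are the sets $\psi(F)\setminus G_1$, over all canonical embeddings $\psi$ into $K_n$. Apply Theorem~\ref{thm:CS} with $y$ and $\delta/3$. All choices together give at most $\exp(\omega^{27}q_0n^2)$ containers $C$. As $(1-y)^{\delta N/3}>e^{-\delta yN}$, Theorem~\ref{thm:CC} shows that $\mathcal F[C]$, regarded as a hypergraph on all $N$ vertices, has a cover of $4q$-weight less than $16\delta qN$.

Apply Lemma~\ref{lem:model} with $H=K_2$ and $\eta=\delta$, testing against all sets $U\times W$ and the complements of all containers. This is allowed since $\delta^5n^2p\ge\omega^{45}q_0n^2$. Let $f$ be the model of $G$, and put each pair $uv$ into $\hG$ independently with probability $(f(u,v)+f(v,u))/2$. By Hoeffding's inequality some outcome satisfies (a) and has $|\hG\setminus C|\le2\delta n^2$ for every container $C\supseteq G$.

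Given $G_1\subseteq G$, the set $E(G)$ is independent in the corresponding $\mathcal F$, so it lies in one of its containers $C$. Let $\cU$ consist of the cover of $\mathcal F[C]$ and the single edges of $\hG\setminus C$.
\end{proof}

Suppose that $G$ and $F$ form a counterexample to Theorem~\ref{thm:general}, and fix $\hG$. By (a), the pairs of $\hG$ along $R$ are $(2\eps,1)$-regular with density at least $\alpha-o(1)$. We shall contradict (b).

\subsection{The pre-embedding}

Call a canonical embedding of a gadget $J$ \emph{extendable} if, for every $c\notin V(J)$, the images of its neighbours in $J$ have at least $(\alpha/2)^\Delta m/2$ common $\hG$-neighbours in $V^c$.

\begin{claim}\label{cl:extendable}
For every gadget $J$ with root $a$ and every $v\in V^a$, there are $\Omega(\Phi_p(J)/n)$ extendable embeddings of $J$ into $G$ sending $a$ to $v$.
\end{claim}
\begin{proof}
Let $\psi$ be uniform among the embeddings counted by $N_\Gamma(J,a,v)$. This number is $\Omega(\Phi_p(J)/n)$ by \eqref{eq:local}. Fix $c\notin V(J)$ with a nonempty set $A$ of neighbours in $J$. Applying Lemma~\ref{lem:equi} to each $b\in A$ in turn gives, for all $U_b\subseteq V^b$,
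\[
\Pr[\psi(b)\in U_b\text{ for all }b\in A]=\prod_{b\in A}|U_b|/m+o(1).
\]
Let $Y$ count the common $\hG$-neighbours of $\psi(A)$ in $V^c$. Take for $U_b$ the neighbourhood of one vertex of $V^c$, or the common neighbourhood of two, and sum. Regularity gives $\E Y=(d\pm\eps')m$ and $\E Y^2=(d^2\pm\eps')m^2$. Here $d\ge(\alpha/2)^\Delta$ is the product of the densities of the pairs $(V^b,V^c)$, and $\eps'\to0$ with $\eps$, independently of $\mu$. There are at most $K\Delta$ choices of $c$. So by Chebyshev's inequality $\psi$ is extendable with probability at least $1-\beta/2$, if $\eps$ is small. Now use \eqref{eq:local}.
\end{proof}

Keep each edge of $\Gamma$ with probability $p_1/p$, obtaining $\Gamma_1\sim G_{n,p_1}$, and let $G_1=G\cap\Gamma_1$. W.h.p.\ $\Gamma$ is such that, with conditional probability $1-o(1)$, the graph $\Gamma_1$ has at most $p_1n^2$ edges and satisfies \eqref{eq:upper} and Lemma~\ref{lem:cover} for the gadgets, with $\theta=\tau/20$.

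For given $a$ and $v$, the expected number of embeddings from Claim~\ref{cl:extendable} that survive is $\Omega(\Phi_{p_1}(J)/n)$. Given that one survives, the expected number of survivors sharing an edge with it is, by Lemma~\ref{lem:ext} for $\Gamma$ and \eqref{eq:gadget}, at most
\[
(\log n)^{O(1)}\max_{A\supsetneq\{a\}}\frac{\Phi_p(J)}{\Phi_p(A)}\Big(\frac{p_1}p\Big)^{e(J)-e(A)}\le\frac{\Phi_{p_1}(J)}{n\sqrt\omega}.
\]
By Janson's inequality we can thus fix $\Gamma_1$ so that, in addition, $\Omega(\Phi_{p_1}(J)/n)$ embeddings survive for all $a$ and $v$. Let $\cU$ be given by Lemma~\ref{lem:transfer}(b).

Call a vertex \emph{costly} if the members of $\cU$ containing it have $q$-weight more than $qn/\omega^2$. Call a pair of vertices costly if those containing both have $q$-weight more than $1$. Since $2^{v(U)}\le4^{e(U)}$, there are at most $n/\omega^8$ costly vertices and $q_0n^2/\omega^7$ costly pairs. Let $Y$ consist of the costly vertices and all $v\in V_i$ with $\deg_{\hG}(v,V_j)<\beta m/2$ for some $ij\in E(R)$. By (a), and \eqref{eq:local} for single edges, $|Y|\le n/\omega^7$. By \eqref{eq:upper}, for given $a$ and $v$ only $o(\Phi_{p_1}(J)/n)$ embeddings put a vertex of $Y$ or a costly pair on the boundary. Discard these.

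By the pigeonhole principle and a greedy choice, for each $i$ there are $\Omega(n)$ gadgets rooted in $A_i$ which are isomorphic together with their roots, their neighbourhoods in $F$, and their partitions. We can take all these gadgets at pairwise distance more than $2K'$. Lemma~\ref{lem:cover} now gives a canonical embedding $\psi_0$ of at most $|Y|$ of them into $G_1$ whose image contains $Y$. On each gadget $\psi_0$ is extendable, and the boundary receives no costly vertex or pair.

From now on `gadget' refers to these. Vertices of $F$ outside the gadgets, and vertices of $G$ outside their images, are \emph{free}. A vertex of $F$ is \emph{far} if its distance to every gadget exceeds $K'$. All but $o(n)$ vertices are far.

\subsection{Conflicts}

Put $d=\omega^{1/3}$. Declare each pair $(c,x)$ of free vertices with $x\in V^c$ \emph{allowed}, independently with probability $d/n$. A \emph{row} consists of the pairs with a given $c$. A \emph{column} consists of those with a given $x$ and far $c$. Both are called \emph{lines}.

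A \emph{conflict} is a graph $U\in\cU$ with a class-respecting embedding $\pi$ of $U$ into $F$ that uses no gadget edge, sends free vertices to free vertices, and agrees with $\psi_0^{-1}$ elsewhere. It \emph{occurs} if $(\pi(x),x)$ is allowed for all free $x\in V(U)$. If $U$ has $\ell$ free vertices then $\ell\ge1$, and we give the conflict \emph{mass} $(2d/n)^\ell$.

\begin{claim}
The conflicts using a pair in any given line have total mass $o(1)$.
\end{claim}
\begin{proof}
Consider a component of some $U$, with $e$ edges and $u\le2e$ vertices, $\ell$ of them free. Let its \emph{cost} be $2^u(2d/n)^\ell$ times the number of its possible placements $\pi$. Once one vertex is placed there are at most $\Delta^u$ placements, and $(4\Delta d)^u\le\omega^e$.

If $\ell\ge u-1$, then by \eqref{eq:m2} the cost is at most
\begin{equation}\label{eq:cost}
\omega^en^{1-u}\le\omega^eq_0^{e-1}/n\le\min\{\omega q^{e-1}/n,\ (q/\omega)^e\}.
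\end{equation}
If $\ell=u$ and the position of one vertex is prescribed, we gain a further factor $1/n$.

If $\ell<u$ and a placement exists, we claim that $n^{-\ell}\le p_1^e$. When the placement meets only one gadget, this follows from the minimality defining that gadget. When it meets $j\ge2$ gadgets, $e\ge jK'$, and \eqref{eq:m2} gives $n^{-\ell}\le n^{jK}q_0^e\le p_1^e$. Thus every component costs at most $(q/\omega)^e$.

Now fix the row of $c$. The factors $2^u$ pay for choosing the vertex of $U$ sent to $c$. We bound the cost of every component not containing it by $q$ to the power of its size, and distinguish cases according to the component containing it.
\begin{itemize}
\item Components with $e\ge3/\tau$ cost at most $q^en^{-3}$, and contribute at most $1/n$.
\item Entirely free components contribute at most $(qn^2/\omega^{10})\cdot\omega/(qn^2)$.
\item In every other case, the non-free vertices lie on the boundary of the unique gadget within distance $K'$ of $c$. Components with one such vertex contribute at most $K(qn/\omega^2)\cdot\omega/(qn)$, by \eqref{eq:cost}. Those with at least two contribute at most $K^2/\omega$. Here we use that the boundary has no costly vertex or pair.
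\end{itemize}
For the column of $x$, the component containing $x$ is entirely free or has $e\ge3/\tau$. As $x$ is not costly, the total is at most $1/\omega+1/n$.
\end{proof}

A conflict with $\ell$ free vertices has probability $2^{-\ell}$ times its mass and involves $\ell$ rows. So the Lov\'asz Local Lemma~\cite[Lemma~5.1.1]{AS} applies with the masses as parameters. Its proof shows that a conflict has probability at most its mass, even given that any set of other conflicts do not occur. Let $\Pr^*$ denote probability conditioned on no conflict occurring; we allow further independent randomness. In the spirit of~\cite{HSS}, we obtain two bounds.
\begin{enumerate}
\item[(P1)] $\Pr^*[\mathcal A]\le e^{o(n)}\Pr[\mathcal A]$ for every event $\mathcal A$.
\item[(P2)] Let $\Lambda$ be a set of pairs covered by $s$ lines. If $\mathcal A$ has probability at most $\nu$ given any outcome of everything outside $\Lambda$, then $\Pr^*[\mathcal A]\le2^s\nu$.
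\end{enumerate}
Indeed, no conflict occurs with probability at least $(1-o(1))^n$. For (P2), condition on the absence of all conflicts not using $\Lambda$. Then $\mathcal A$ has probability at most $\nu$, while the remaining conflicts are absent with probability at least $2^{-s}$.

\subsection{Completing the embedding}

We extend $\psi_0$ using edges of $\hG$, by a random greedy algorithm with buffer vertices as in~\cite{KSS,ABHKP}. Let $\gamma=\min\{\beta,(\alpha/2)^\Delta\}/5$. Choose $\sigma$ small in terms of $\gamma,r,\Delta$, and put $\kappa=\gamma^{\Delta+1}\sigma/4$. Then choose $\rho$, and finally $\eps$, sufficiently small.

For a free unembedded $c$, let $C(c)$ be the set of free vertices of $V^c$, used or not, that are $\hG$-adjacent to the images of all embedded neighbours of $c$. Initially $|C(c)|\ge2\gamma m$. Each free $x\in V_i$ has at least $2\gamma m$ free $\hG$-neighbours in $V_j$ whenever $ij\in E(R)$.

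Split the free part of $V_i$ into $M_i,Q_i,W_i$ with $|Q_i|=|W_i|=\sigma m$. By a random choice we may assume that each initial $C(c)$, $c\in A_i$, has at least $\gamma\sigma m$ vertices in each of $Q_i$ and $W_i$. Choose sets $Z_i\subseteq A_i$ of $4\sigma m$ far \emph{buffer} vertices, all at pairwise distance at least $4$. Order the other free vertices of $F$, starting with the neighbourhoods $N_F(z)$ of the buffer vertices, one after another.

We embed them in this order. When it is the turn of $c\in A_i$, call $x$ \emph{poor} if, for some unembedded neighbour $c'\in A_j$ of $c$, it is adjacent to less than a $\gamma$-fraction of $C(c')\cap Q_j$ or of $C(c')\cap W_j$. We never use poor vertices. So these intersections keep size at least $4\kappa m$, and at most $4\Delta\eps m$ vertices are poor.

If $C(c)\cap M_i$ has at least $4\kappa m$ unused vertices, those which are not poor are \emph{available}. Otherwise $c$ is \emph{stuck}, and the unused vertices of $C(c)\cap Q_i$ which are not poor are available. We abort once $\rho m$ vertices of one class are stuck, so at least $\kappa m$ vertices are always available. Map $c$ to a uniformly random available $x$ with $(c,x)$ allowed. If there is none, say that $c$ \emph{fails} and use a uniformly random available vertex. Under $\Pr$, the image is uniform on the available set, given the past.

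\begin{claim}\label{cl:greedy}
Under $\Pr$, with probability $1-e^{-\Omega(n)}$ the algorithm does not abort and, for every $i$:
\begin{enumerate}
\item[(1)] for each set $U\subseteq V_i$ of at least $\rho m$ free vertices, fewer than $\rho m$ vertices $c\in A_i$ ever have $|C(c)\cap U|<\gamma^\Delta|U|$;
\item[(2)] each free $x\in V_i$ finally lies in $C(z)$ for at least $4\rho m$ vertices $z\in Z_i$.
\end{enumerate}
\end{claim}
\begin{proof}
Fix $U$. Call a step harmful if it reduces some $C(c)\cap U$ of size at least $2\eps m$ to less than a $\gamma$-fraction of itself. By regularity, each step is harmful with conditional probability at most $2\Delta\eps/\kappa$. Only $o(n)$ vertices have a pre-embedded neighbour, so a violation of (1) needs $\rho m/(2\Delta)$ harmful steps. Summing over $U$, the probability of a violation is at most $r2^{m+rm}(2\Delta\eps/\kappa)^{\rho m/(2\Delta)}=e^{-\Omega(n)}$.

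At least $2\sigma m$ vertices of $M_i$ are unused when the algorithm ends. Taking these as $U$ in (1) shows that fewer than $\rho m$ vertices of $A_i$ were stuck. So the algorithm did not abort.

For (2), fix $x$ and consider the moment when the block $N_F(z)$, $z\in Z_i$, begins. No vertex in it has an embedded neighbour. For $ij\in E(R)$, the set $U_j$ of unused $\hG$-neighbours of $x$ in $M_j$ has size at least $\gamma m$. Require each vertex of the block to land in its set $U_j$, and to keep a $\gamma$-fraction of $C(c')\cap U_{j'}$ for each later neighbour $c'\in A_{j'}$ in the block. As long as this holds, these intersections have size at least $\gamma^\Delta m$. The next vertex is then not stuck, and at least $\gamma^\Delta m/2$ available images meet the requirements. So $x\in C(z)$ with conditional probability at least $(\gamma^\Delta/2)^\Delta$, unless the algorithm has already aborted. Chernoff's inequality and a union bound over $x$ give (2).
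\end{proof}

By (P1), the conclusion of Claim~\ref{cl:greedy} holds w.h.p.\ under $\Pr^*$. The available set of $c$ does not depend on its row. So by (P2), $c$ fails with $\Pr^*$-probability $e^{-\Omega(d)}$, and w.h.p.\ no vertex fails.

It remains to match $Z_i$ to the $|Z_i|$ unused vertices of $V_i$, which include $W_i$. Join $z$ to $x$ if $x\in C(z)$. This bipartite graph does not depend on the buffer rows, and it has minimum degree at least $4\rho m$. Let $S,T$ be sets on opposite sides with $|S|+|T|=|Z_i|+1$, and put $s=\min\{|S|,|T|\}$. They span $\Omega(sn)$ edges, by the minimum degree if $s\le2\rho m$ and by (1) otherwise. Such a pair is specified by the smaller set and the complement of the larger, in at most $2n^{2s}$ ways. Apply (P2) to the buffer pairs in the $s$ lines of the smaller set. The $\Pr^*$-probability that some such $S,T$ span $\Omega(sn)$ edges, none allowed, is at most
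\[
\sum_{s\ge1}2n^{2s}\,2^se^{-\Omega(ds)}=o(1).
\]
So by Hall's theorem, w.h.p.\ each $Z_i$ has a perfect matching of allowed pairs.

We have found an outcome with no occurring conflict, and a canonical embedding $\psi$ of $F$ into $G_1\cup\hG$ that extends $\psi_0$ using only allowed pairs. By Lemma~\ref{lem:transfer}(b), $\psi(F)\setminus G_1$ contains some $U\in\cU$. Then $U$, with the restriction of $\psi^{-1}$, is an occurring conflict. This contradiction proves Theorem~\ref{thm:general}.\qed

\section{Resilience of factors in random graphs}

We use the minimum degree form of the sparse regularity lemma, see~\cite[Theorem~5.1]{T}. Given $d,\eps,\alpha,\ell_0$ there is $L$ such that, for $p\gg1/n$, w.h.p.\ every spanning $G\subseteq\Gnp$ with $\delta(G)\ge dnp$ has a partition $V_0,\dots,V_\ell$ as follows. We have $\ell_0\le\ell\le L$, $|V_0|\le\eps n$, and $|V_1|=\dots=|V_\ell|$. The $(\eps,p)$-regular pairs of density at least $\alpha p$ form a \emph{reduced graph} on $[\ell]$ of minimum degree at least $(d-\alpha-\eps)\ell$.

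\begin{proof}[Proof of Theorem~\ref{thm:KO}]
Put $d=1-1/\chi^*(H)$; we may assume $d+\gamma\le1$. Let $\alpha=\gamma/4$, $\sigma=\gamma/100$, and let $\xi$ be as in \eqref{eq:box}. Choose $\rho\le\gamma/(200h)$ so that Lemma~\ref{lem:cover}, with $\sigma^h\beta/2$ as $\beta$, applies to sets of size $2\rho n$. Then take $\eps$ small, $\ell_0$ large, and $C$ large.

Apply the regularity lemma and move fewer than $h$ clusters to $V_0$, so that $h\mid\ell$. Now $|V_0|\le\rho n$ and the reduced graph $R$ has $\delta(R)\ge(d+\gamma/2)\ell$. Let $m$ be the cluster size. By the K\"uhn--Osthus theorem $R$ has an $H$-factor, whose members we call tiles.

\emph{Cleaning.} In each tile, repeatedly delete a vertex lying in fewer than $\xi2^{-h}m^{h-1}p^{e(H)}$ canonical copies on the remaining vertices. No cluster loses $\rho m$ vertices. Otherwise, at the first such moment, its deleted vertices and the remaining parts of the other clusters would contradict \eqref{eq:box}. Let $Y$ consist of $V_0$ and the deleted vertices, so $|Y|\le2\rho n$.

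\emph{Covering $Y$.} Choose disjoint random sets $P$ and $W$, each vertex joining them with probability $1/2$ and $\sigma$ respectively. By Chernoff's inequality and \eqref{eq:subset}, we can fix an outcome with the following properties. Both sets meet each cluster in nearly the expected number of vertices. Each $v\notin Y$ lies in at least $\xi2^{-2h-1}m^{h-1}p^{e(H)}$ canonical copies of its tile inside $(P\setminus Y)\cup\{v\}$. Each $y\in Y$ lies in at least $\sigma^h\beta D_H/2$ copies in $G[W\cup\{y\}]$. Use Lemma~\ref{lem:cover} to cover $Y$ by disjoint copies in $G[Y\cup W]$. The uncovered part $V_i'$ of each cluster has size at least $(1-\gamma/50)m$.

\emph{Balancing.} Let $m'=\lceil0.9m\rceil$ and $u_i=|V_i'|-m'$. Then $(1-\gamma/4)m/10\le u_i\le m/10$ and $h\mid\sum_iu_i$. Replace each vertex $i$ of $R$ by $u_i$ twins. The resulting graph has minimum degree at least $(d+\gamma/4)\sum_iu_i$, so it has an $H$-factor.

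Each member of this factor defines a homomorphism $\phi\colon H\to R$. For each in turn, remove from $G$ a copy of $H$ with every vertex $a$ in $V'_{\phi(a)}\setminus P$. At least $m/3$ vertices of each $V_i'\setminus P$ are always unused, so Theorem~\ref{thm:KLR}, applied to disjoint subsets of size $m/(3h)$, supplies the copy.

Exactly $m'$ vertices now remain in each cluster, including all those in $P\setminus Y$. Theorem~\ref{thm:factor}, with $\alpha/2$ and $\xi2^{-2h-1}$ as $\alpha$ and $\beta$, gives an $H$-factor in what remains of each tile.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
Recall from~\cite{KO} that $\chi_{\rm cr}(H)=(\chi(H)-1)h/(h-s)$, where $s$ is the least size of a colour class in an optimal colouring. For $\chi(H)\ge3$ we have $\chi^*=\chi_{\rm cr}$ if some optimal colouring has two classes whose sizes differ by one. The cycle $C_{2k+1}$ has colourings with class sizes $(1,k,k)$ and $(2,k-1,k)$. Thus $\chi^*(C_t)=t/k$, and this also holds for $t=2k$.

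By Theorem~\ref{thm:KO}, it suffices to show that if $G\subseteq\Gamma$ is spanning and $\delta(G)\ge(1/2+\gamma)np$, then each vertex $v$ lies in $\Omega(n^{t-1}p^t)$ copies of $C_t$. Implied constants below depend only on $t$ and $\gamma$. Let $M$ be the adjacency matrix of $\Gamma$ with $p$ subtracted from each entry. W.h.p.\ its operator norm is $O(\sqrt{np})$, by~\cite[Theorem~5.2]{LR}.

Put $n'=n/(t-1)$. A random partition splits $[n]\setminus\{v\}$ into sets $P_1,\dots,P_{t-1}$ of size $(1+o(1))n'$, in each of which every vertex has at least $d=(1+\gamma)n'p/2$ neighbours in $G$. Walk from $v$ through $P_1,\dots,P_k$, always to a uniformly random $G$-neighbour in the next set. The distribution $f_i$ after $i$ steps satisfies $f_{i+1}\le(p+|Mf_i|)/d$ pointwise. By induction, $\|f_i\|_2=O(n^{-1/2}+(np)^{-i/2})$. Since $(np)^k\ge C^kn$, for large $C$ we get
\[
\|Mf_{k-1}\|_1/d=O\big((np)^{-1/2}+\sqrt n\,(np)^{-k/2}\big)\le\gamma/10 .
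\]
Let $U=\{u\in P_k:f_k(u)\ge\gamma/(10n)\}$. Then $1-\gamma/10\le|U|p/d+\gamma/10$, so $|U|\ge(1/2+\gamma/4)n'$. Each path has probability at most $d^{-k}$, so every $u\in U$ ends $\Omega(n^{k-1}p^k)$ paths. Walking through $P_{t-1},\dots,P_{t-k}$ gives a set $U'\subseteq P_{t-k}$ with the same properties.

If $t=2k$, then $|U\cap U'|=\Omega(n)$. If $t=2k+1$, then
\[
e_G(U,U')\ge|U|d-e_\Gamma(U,P_{k+1}\setminus U')\ge|U|(d-n'p/2)-O(n\sqrt{np})=\Omega(n^2p).
\]
In both cases, joining the paths gives the required number of cycles.
\end{proof}

\appendix
\section{The postponed proofs}

\subsection{Proof of Proposition~\ref{prop:sharp}}

Let $J\subseteq H$ attain $m_2(H)$, and say $12\in E(J)$. By Chebyshev's inequality, w.h.p.\ $|\cK(J)|\le2\Phi_p(J)\le2cn^2p$. Fix the classes $V_i$, and sets $A\subseteq V_1$ and $A'\subseteq V_2$ with $|A|=|A'|+1=\lceil m/2\rceil$. Start with all edges of $\Gamma$ between $V_i$ and $V_j$, for $ij\in E(H)$. Delete each edge between $A$ and $V_2\setminus A'$ that is the image of $12$ under a member of $\cK(J)$. For small $c$, the resulting graph lies in $\cG(H,m,\eps,1/2,p)$.

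Every canonical copy meeting $A$ now meets $A'$, so there is no canonical factor. On the other hand, each vertex lies in one of the boxes
\[
A\times A'\times V_3\times\dots\times V_h,\qquad(V_1\setminus A)\times(V_2\setminus A')\times V_3\times\dots\times V_h,
\]
where nothing was deleted. By Janson's inequality it lies in at least $(m/3)^{h-1}p^{e(H)}/2$ canonical copies there, except with probability $e^{-\Omega(np)}$.\qed

\subsection{Proof of Lemma~\ref{lem:equi}}

Put $M=\Phi_p(J)/n^2$ and $s=\deg_Jb$. Let $P$ be a uniformly random subset of $[n]$, independent of $\Gamma$. Fix $v$ and the sets $U_c$, put $P'=P\setminus\{v\}$, and expose $P$ and $\Gamma-P'$. Let $\cE$ be the set of embeddings counted by $N^-$ that avoid $P'$. For $x\in P'$, let $Y_x$ count the members of $\cE$ that extend to $J$ by $b\mapsto x$. These variables are conditionally independent, each with mean $p^s|\cE|$.

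We may assume that $\Gamma-P'$ obeys the bounds of Lemma~\ref{lem:ext}, since they pass to subgraphs. Then $p^s|\cE|\le3M$ by \eqref{eq:gadget}. Two members of $\cE$ are correlated only if their images of $N_J(b)$ share $j\ge1$ vertices. Fix the first member, and the positions of the $j$ shared vertices in the second. The number of choices for the second, multiplied by $p^{s-j}$, is at most
\[
(\log n)^{O(1)}\max_A\frac{\Phi_p(J-b)\,p^{s-j}}{\Phi_p(A)}\le(\log n)^{O(1)}\max_A\frac{\Phi_p(J)}{\Phi_p(A\cup\{b\})}\le(\log n)^{O(1)}\frac M\omega .
\]
Here $A$ ranges over subsets of $V(J-b)$ containing $a$ and those $j$ neighbours of $b$, and the last step is \eqref{eq:gadget}. Thus $\operatorname{Var}Y_x\le M^2/\sqrt\omega$, and $|Y_x-p^s|\cE||>M\omega^{-1/8}$ with probability at most $\omega^{-1/4}$.

The probability that this happens for $n/\sqrt{\log n}$ vertices $x$ is $\exp(-\Omega(n\sqrt{\log n}))$. This allows a union bound over the at most $n2^{Kn}$ choices of $v$ and $(U_c)$. By \eqref{eq:upper}, w.h.p.\ every $Y_x$ is at most $3M$. So w.h.p., for all these choices,
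\[
\sum_{x\in P'\cap U_b}Y_x=|P'\cap U_b|\,p^s|\cE|+o(nM).
\]
Hence w.h.p.\ $\Gamma$ is such that this holds for a $1-o(1)$ fraction of the sets $P$, and both main terms are at most $3nM$ for every $P$. Averaging over $P$ gives
\[
2^{1-v(J)}N=2^{1-v(J)}(|U_b|\pm K)\,p^sN^-+o(nM),
\]
which proves the lemma.\qed

\end{document}
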